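\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\res}{\operatorname{res}}

\title{Symmetric differentials on nodal surfaces\\ with small Chern slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study surfaces of general type whose canonical model has only nodes, with
no restriction on their number. There is an absolute constant $\varepsilon>0$
such that, if $K^2<(2+\varepsilon)\chi$ and $\chi$ is large, such a surface
has a nonzero symmetric differential exactly when $q\geq1$, and has big
cotangent bundle exactly when $q\geq2$. For large $\chi$ this gives the sharp
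inequalities $K^2\geq2\chi$ and $K^2\geq2\chi+6$ for these two properties.
We also prove that no nodal Horikawa surface, nodal double plane or nodal
numerical quintic has a nonzero symmetric differential, and that a nodal
surface of degree $d\geq5$ in $\PP^3$ needs at least $\frac32(d^2-d+2)$ nodes
to have one on its resolution.
\end{abstract}

\section{Introduction}
All varieties are complex. For a smooth projective surface $Y$, write
$\chi=\chi(\OO_Y)$, $q=h^1(\OO_Y)$ and
\[
 R(Y)=\bigoplus_{m\geq0}H^0(Y,S^m\Omega^1_Y).
\]
We call a minimal surface of general type \emph{nodal} if its canonical model
has at most $A_1$ singularities. This includes the case of ample $K_Y$.

By Bogomolov~\cite{Bo}, a surface of general type with $c_1^2>c_2$ has big
cotangent bundle. For $c_1^2<c_2$ there are two principal sources of examples.
The first is a theorem of Sakai~\cite{Sa}: a surface of general type fibered
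over a curve of genus at least two has big cotangent bundle. The second was
found by Bogomolov and De Oliveira~\cite{BD}, who observed that symmetric
differentials can appear when a surface acquires many nodes. Their idea was
developed into numerical criteria by Roulleau--Rousseau~\cite{RR},
Bruin--Thomas--V\'arilly-Alvarado~\cite{BTV} and
Asega--De Oliveira--Weiss~\cite{AOW}. L\"u and Xu~\cite{LX} used these
criteria to realize every rational orbifold Chern slope in $(1,3]$ by
surfaces with $c_1^2<c_2$ and big cotangent bundle.

These criteria are sufficient conditions, and they say nothing when they
fail. They do fail for nodal quintics and for nodal surfaces on the Noether
line $K^2=2\chi-6$, the Horikawa surfaces. Brotbek, De Oliveira and
Rousseau~\cite{BDR} showed that a generic Horikawa surface has
$R(Y)=\mathbb C$. They also constructed Horikawa surfaces with $E_7$
singularities and big cotangent bundle, so failure of the numerical criteria
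is not an obstruction. Our main result says that nodes, whatever their number
and position, have no such effect near the Noether line.

\begin{theorem}\label{thm:main}
There are absolute constants $\varepsilon>0$ and $\chi_0$ with the following
property. Let $Y$ be a nodal minimal surface of general type with
$\chi\geq\chi_0$ and $K_Y^2<(2+\varepsilon)\chi$.
\begin{enumerate}
\item If $q=0$, then $R(Y)=\mathbb C$.
\item If $q=1$, then $R(Y)=\mathbb C[\eta]$, where $\eta$ is a nonzero
holomorphic $1$-form.
\item If $q\geq2$, then $\Omega^1_Y$ is big.
\end{enumerate}
\end{theorem}

The third assertion follows from results of Horikawa and Sakai; the first two
are the new ones. In this range, therefore, bigness is decided by the first
Betti number.

\begin{corollary}\label{cor:noether}
Let $Y$ be a nodal minimal surface of general type with $\chi\geq\chi_0$.
If $R(Y)\neq\mathbb C$, then $K_Y^2\geq2\chi$. If $\Omega^1_Y$ is big, then
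$K_Y^2\geq2\chi+6$. Both bounds are attained for arbitrarily large $\chi$.
\end{corollary}

On the Noether line no lower bound on $\chi$ is needed. We can also treat the
whole deformation class of the quintic, which is the first case of the
question raised in~\cite{BD}.

\begin{theorem}\label{thm:small}
Let $Y$ be a nodal minimal surface of general type. If $K_Y^2=2p_g-4$, or if
$(K_Y^2,p_g,q)=(5,4,0)$, then $R(Y)=\mathbb C$.
\end{theorem}

The proof uses two vanishing theorems that hold in every degree.

\begin{theorem}\label{thm:double}
Let $W$ be $\PP^2$ or a Hirzebruch surface $\FF_n$. Let $B\subset W$ be a
reduced curve with at most nodes which is not a union of fibers of one ruling.
If $Y$ is the minimal resolution of a double cover of $W$ branched along $B$,
then $R(Y)=\mathbb C$.
\end{theorem}

\begin{theorem}\label{thm:polar}
Let $Z\subset\PP^3$ be a surface of degree $d\geq5$ with $\delta$ nodes and no
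other singularities, and let $Y$ be its minimal resolution. If
$R(Y)\neq\mathbb C$, then
\[
 \delta\geq\tfrac32(d^2-d+2).
\]
\end{theorem}

Theorem~\ref{thm:double} was proved in \cite[Theorems A and C]{BDR} when $B$
is smooth, or is the transverse union of the negative section and a smooth
irreducible curve. For $\delta=0$, Theorem~\ref{thm:polar} is the vanishing
theorem of Br\"uckmann~\cite{Br} and Sakai~\cite{Sa}. Its bound has the right
order of magnitude, since $\delta>\frac94(2d^2-5d)$ implies
bigness~\cite{BTV}.

Here is the idea. A symmetric differential on a double cover, invariant under
the involution, is a rational tensor on the base with poles along the branch
curve. As in~\cite{BDR}, we study its leading polar part along each component.
At a node of the branch curve this leading part could itself have a pole.
We show that regularity on the exceptional curve forces its order there to be
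at least $(p-p')/2$, where $p$ and $p'$ are the pole orders along the two
branches. On a component of maximal pole order, the nodes thus cost nothing.
For a genus-two fibration, comparing the resulting inequalities on the six
branches bounds $\chi$ linearly in terms of the distance to the Noether line.
For hypersurfaces, polar curves take the place of the branch curve.

Section~\ref{sec:pre} contains the classification results we use and the local
estimates. Theorems~\ref{thm:double} and~\ref{thm:polar} are proved in
Section~\ref{sec:double}. Section~\ref{sec:genus2} treats genus-two fibrations
and proves Theorems~\ref{thm:main} and~\ref{thm:small}.
Section~\ref{sec:further} proves Corollary~\ref{cor:noether} and states what
remains open.

\section{Preliminaries and local estimates}\label{sec:pre}

\subsection{Surfaces with small $K^2$}\label{sub:class}
Let $Y$ be a minimal surface of general type. We use the following known
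results.
\begin{itemize}
\item[(a)] If $K_Y^2=2p_g-4$, then $Y$ is the minimal resolution of a double
cover of $\PP^2$ or $\FF_n$ with Du Val singularities \cite{Ho76}.
\item[(b)] If $(K_Y^2,p_g,q)=(5,4,0)$, then either the canonical model is a
quintic in $\PP^3$, or the canonical map has degree two onto a quadric. In the
second case a ruling induces a genus-two fibration $Y\to\PP^1$ \cite{Ho75}.
\item[(c)] If $q>0$ and $K_Y^2<\frac83\chi$, then the Albanese map is a
genus-two fibration onto a curve of genus $q$ \cite{Ho81}.
\item[(d)] There is an absolute constant $\chi_1$ such that, if $q=0$,
$\chi\geq\chi_1$ and $K_Y^2\leq\frac52\chi$, then $Y$ has a genus-two fibration
over $\PP^1$. Indeed, the canonical map has degree two onto a ruled surface
by~\cite{Be79}, and there is a hyperelliptic pencil of genus two by~\cite{Xi}.
\end{itemize}
In (b) and (d) the pencil has no base points. A genus-two pencil with a base
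point would have $K_Y\cdot F\leq1\leq F^2$, and hence $K_Y^2=1$ by the Hodge
index theorem.

\subsection{Symmetric differentials at a node}
The extension problem at a node was studied in \cite{BD,BTV}. We use the
decomposition into torus weights, as in \cite{AOW,BIX}.

The minimal resolution of $w^2=uv$ is toric. Its invariant curves are the
strict transforms of $\{u=0\}$ and $\{v=0\}$ and the exceptional curve $E$.
Its characters are the monomials $u^av^b$ with $2a,2b,a+b\in\mathbb Z$, whose
orders along these curves are $2a$, $2b$ and $a+b$. Put $\alpha=du/u$ and
$\beta=dv/v$. A holomorphic symmetric differential of degree $m$ near $E$ is
the convergent sum of its weight components under the compact torus. Each
nonzero component is holomorphic and has the form
\begin{equation}\label{eq:weight}
 u^av^b\sum_{j=j_0}^{j_1}c_j\alpha^j\beta^{m-j},
 \qquad c_j\in\mathbb C,\quad c_{j_0}c_{j_1}\neq0.
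\end{equation}

\begin{lemma}\label{lem:weight}
Every such component satisfies
\begin{equation}\label{eq:three}
 j_1\leq2a,\qquad m-j_0\leq2b,\qquad j_1-j_0\geq m-a-b.
\end{equation}
In particular, $a+b\geq2m/3$.
\end{lemma}
\begin{proof}
At a general point of the first curve, the cotangent bundle is generated by
$w\alpha$ and $\beta$, and $w$ is a local equation of the curve. This gives the
first inequality, and the second follows by symmetry. At a general point of
$E$, the generators are $u\alpha$ and $\alpha-\beta$, and $u$ is a local
equation. So if $a+b<m$, the polynomial in~\eqref{eq:weight} is divisible by
$(\alpha-\beta)^{m-a-b}$. After removing the factor $\alpha^{j_0}\beta^{m-j_1}$
it has degree $j_1-j_0$, which gives the third inequality. Together they give
$m-a-b\leq2a+2b-m$.
\end{proof}

\subsection{Residues along a nodal branch curve}\label{sub:res}
Let $X\to W$ be a double cover of normal projective surfaces with branch curve
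$B$. Assume that $B$ lies in the smooth locus of $W$ and has at most nodes.
Let $Y\to X$ be the minimal resolution, and let
$0\neq\omega\in H^0(Y,S^m\Omega^1_Y)$ be invariant under the covering
involution. We regard $\omega$ as a rational section of $S^m\Omega^1_W$. It is
regular on $W_{\rm reg}\setminus B$.

For a component $A$ of $B$, let $p_A\geq0$ be the pole order of $\omega$ along
$A$, with $p_A=0$ if there is no pole. The normalization $\widetilde A\to W$ is
an immersion. Its normal bundle $N_A$ satisfies
\begin{equation}\label{eq:normal}
 \deg N_A=2g(\widetilde A)-2-K_W\cdot A\leq A^2 .
\end{equation}

Suppose that $p=p_A>0$. Near a smooth point of $B$ on $A$, write the cover as
$w^2=u$ and write $\omega=\sum g_j\,du^jdv^{m-j}$. Regularity on $Y$ means that
$g_j$ has a pole of order at most $j/2$ along $A$. Hence
\[
 (u^p\omega)|_{u=0}=du^{2p}\cdot r
\]
with $r$ holomorphic and not identically zero. The tensor $r\otimes du^p$ does
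not depend on the equation $u$. It defines a nonzero rational section
\[
 \res_A\omega\quad\text{of}\quad
 S^{m-2p}\Omega^1_W|_{\widetilde A}\otimes N_A^{-p},
\]
which is holomorphic away from the nodes of $B$. The next lemma is the key
estimate.

\begin{lemma}\label{lem:res}
At a node of $B$, choose coordinates with $B=\{uv=0\}$. Let $p>0$ and
$p'\geq0$ be the pole orders along $u=0$ and $v=0$. Every monomial
$v^\nu du^{m-l}dv^l$ occurring in $(u^p\omega)|_{u=0}$ satisfies
\[
 \nu\geq\frac{p-p'}2,\qquad \nu\geq\frac{p-l}3,\qquad \nu+l\geq0 .
\]
\end{lemma}
\begin{proof}
The cover is $w^2=uv$. A component~\eqref{eq:weight} has pole orders $j_1-a$
and $m-j_0-b$ along the two branches. The given monomial therefore comes from
a component with
\[
 p=j_1-a,\qquad l=m-j_1,\qquad \nu=b-l.
\]
The third inequality of~\eqref{eq:three} says that $j_0\leq a+\nu$. Hence
\[
 m-j_0-b\geq m-(a+\nu)-(\nu+l)=p-2\nu.
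\]
The left side is at most $p'$. By the second inequality of~\eqref{eq:three},
it is also at most $b=\nu+l$, and $b\geq0$. The three assertions follow.
\end{proof}

\section{Double planes and nodal hypersurfaces}\label{sec:double}

\subsection{Proof of Theorem~\ref{thm:double}}
Suppose that $\omega\neq0$ is a symmetric differential of degree $m>0$.
After multiplying it by its conjugate, we may assume that it is invariant.
Let $D$ be the negative section if $W=\FF_n$ with $n>0$, and put $D=0$
otherwise. The group $\operatorname{Aut}^0(W)$ preserves $D$ and is transitive
on its complement. Thus $T_W(-\log D)$ is generically globally generated,
hence nef, on the normalization of every curve other than $D$.

Let $p$ be the maximum of the $p_A$ over the components $A\neq D$ of $B$.
Suppose that $p>0$, and let $A$ attain this maximum. By the first and third
inequalities of Lemma~\ref{lem:res}, $\res_A\omega$ is a nonzero
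\emph{holomorphic} section of
\[
 S^{m-2p}\Omega^1_W(\log D)|_{\widetilde A}\otimes N_A^{-p}.
\]
By nefness, $\deg N_A\leq0$. Now $-K_W\cdot A\geq3$ unless $A$ is a fiber of a
ruling, so $A$ is such a fiber by~\eqref{eq:normal}. On a fiber,
$\Omega^1_W(\log D)$ is an extension of a negative line bundle by the trivial
conormal bundle. If $u$ is a coordinate on the base of the ruling, centered at
the image of $A$, it follows that $(u^p\omega)|_A=c\,du^m$ with a constant
$c\neq0$. At a node this monomial has $\nu=l=0$, which contradicts the second
inequality of Lemma~\ref{lem:res}. So $A$ meets no other component of $B$, and
$B$ is a union of fibers. This was excluded.

Hence $\omega$ has poles only along $D$. There the coefficient of
$du^jdv^{m-j}$ has pole order at most $j/2$, so $\omega$ is a global section
of $S^m\Omega^1_W(\log D)$. On $\PP^2$ such a section is zero. On $\FF_n$,
restriction to the fibers shows as above that it is pulled back from $\PP^1$,
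and again it is zero.\qed

\subsection{Proof of Theorem~\ref{thm:polar}}
Write $Z=\{G=0\}$, and let $0\neq\omega\in H^0(Y,S^m\Omega^1_Y)$ with $m>0$.
For a general point $z=(z_0:\dots:z_3)\in Z$, put
\[
 \vartheta=\sum z_i\partial_i\in H^0\bigl(\PP^3,T_{\PP^3}(-1)\bigr),
 \qquad \Gamma=Z\cap\Bigl\{\sum z_i\partial_iG=0\Bigr\}.
\]
The polar curve $\Gamma$ has degree $d(d-1)$; its components are counted with
their multiplicities below. The field $\vartheta$ points toward $z$, and it is
tangent to $Z$ along $\Gamma\cap Z_{\rm reg}$. On the normalization of each
component, $\omega(\vartheta)$ is therefore a rational section of $\OO(-m)$,
holomorphic over $Z_{\rm reg}$.

We first check that it vanishes identically on no component. Let $I$ be the
set of pairs $(z,x)\in Z\times Z_{\rm reg}$ such that $z\neq x$ and $z$ lies in
the tangent plane at $x$. It has pure dimension three, and its fibers over $x$
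are curves. So every component of $I$ dominates the second factor. Since $Y$ is
of general type, no line of $Z$ passes through a general $x$. Sending $(z,x)$
to the direction of the line $\overline{xz}$ therefore maps every component of
$I$ dominantly to the threefold of tangent directions. The pairs on whose
direction $\omega$ vanishes thus form a set of dimension at most two. Its fiber
over a general $z$ is finite, as required. It follows that the divisor of
$\omega(\vartheta)$ has total degree $-md(d-1)$.

Take affine coordinates centered at $z$, and expand $G=G_1+G_2+\cdots$ into
homogeneous terms. On $Z$, the curve $\Gamma$ is given by $\sum(j-1)G_j=0$, so
it has multiplicity at least two at $z$. Since $\vartheta(z)=0$, the branches
through $z$ contribute at least $2m$ to the degree.

Now consider a node of $Z$. As $z$ is general, $\vartheta$ is not on the
tangent cone there. The linear part of the polar equation cuts this cone in two
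distinct lines, so $\Gamma$ has two smooth reduced branches at the node. Choose
analytic coordinates in which $Z$ is $w^2=uv$ and both $u$ and $v$ have order
one on each branch. Then $\alpha(\vartheta)$ and $\beta(\vartheta)$ have at
most simple poles. By Lemma~\ref{lem:weight}, the coefficients of $\omega$ in
the frame $\alpha,\beta$ vanish on $E$ to order at least $2m/3$. Each of the
two branches thus contributes at least $-m/3$. Altogether,
\[
 -md(d-1)\geq2m-\tfrac23m\delta,
\]
which is the assertion.\qed

\section{Nodal genus-two fibrations}\label{sec:genus2}
Let $f:Y\to C$ be a relatively minimal fibration of genus two over a curve of
genus $b$. Assume that its relative canonical model $X$ has at most nodes.
This holds whenever $Y$ is a nodal minimal surface of general type. Put
\[
 \chi_f=\chi-(b-1),\qquad K_f^2=K_Y^2-8(b-1),
\]
\begin{equation}\label{eq:h}
 h=K_f^2-2\chi_f=K_Y^2-2\chi-6(b-1).
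\end{equation}

\begin{proposition}\label{prop:genus2}
There is an absolute constant $M$ such that every symmetric differential on
$Y$ is the pullback of a holomorphic one on $C$ in each of the following cases:
\begin{enumerate}
\item $b\leq1$ and $\chi_f>Mh$;
\item $b=0$, $h\leq1$ and $\chi_f>4h$.
\end{enumerate}
\end{proposition}

\subsection{The conic bundle}
We use the structure of the relative canonical algebra in genus two; see
\cite[Section~4]{CP}. Over a small disc with coordinate $t$, the surface $X$ is
given in $\PP(1,1,2,3)$ by
\[
 Q(x_0,x_1,t)=t^ky,\qquad z^2=G(x_0,x_1,y,t),
\]
where $Q$ and $G$ have weighted degrees $2$ and $6$. The exponents $k\geq0$
have sum $h$. Call the fiber over $t=0$ \emph{special} if $k>0$. In that case
$Q(x_0,x_1,0)\neq0$ and $G(0,0,1,0)\neq0$. The hyperelliptic involution is
$z\mapsto-z$. Its quotient $W\to C$ is the conic bundle $Q=t^ky$ in
$\PP(1,1,2)$, and the branch curve is $B=\{G=0\}$.

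The hypotheses of Subsection~\ref{sub:res} hold for $X\to W$. This is clear at
a smooth point of $X$ on a fixed curve. At a node on a fixed curve, linearize
the involution on $\mathbb C^3$. It preserves the nondegenerate quadratic part
of the equation, since the dimension is odd. Its fixed subspace is
nondegenerate and contains a nonzero isotropic vector, so it is a plane. The
involution is then $w\mapsto-w$ on $w^2=uv$.

On a special fiber, there is one point of $X$ above the vertex $(0:0:1)$. Near
it, $X$ has the equation $Q(x_0,x_1,t)=t^k\cdot(\text{unit})$. Since $X$ is
nodal, there are only two possibilities.
\begin{itemize}
\item $Q(x_0,x_1,0)$ has rank two. The fiber of $W$ is a pair of lines
$\Theta+\Theta'$, meeting at an $A_{2k-1}$ point of $W$.
\item $Q(x_0,x_1,0)$ has rank one and $k=1$. In suitable coordinates $W$ is
$x_0^2=ty$. The fiber is a double line through two nodes of $W$, namely
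$(0:0:1)$ and $(0:1:0)$.
\end{itemize}
The curve $B$ avoids the vertex, so it contains no component of a special
fiber. Let $s$ be the number of fibers contained in $B$, and let $\Sigma$ be
the reduced sum of the double lines.

Write $\kappa=K_{W/C}$, and let $F$ be a fiber of $W$. The minimal resolution
of $W$ is crepant, and each of its special fibers has $2k+1$ components. Hence
$\kappa^2=-2h$. Also $\kappa\cdot F=-2$, and for a pair of lines
\[
 \kappa\cdot\Theta=-1,\qquad B\cdot\Theta=3,\qquad(\Theta-\Theta')^2=-2/k.
\]
So $B+3\kappa$ is numerically a multiple of $F$. The equality
$K_f^2=2(\kappa+B/2)^2$ determines the multiple:
\begin{equation}\label{eq:B}
 B\equiv-3\kappa+(\chi_f+h)F,\qquad-\kappa\cdot B=2\chi_f-4h.
\end{equation}

For a horizontal component $A$ of $B$, put
\[
 d_A=A\cdot F,\qquad T_A=-\kappa\cdot A\in\mathbb Z,\qquad\tau_A=T_A/d_A.
\]
Let $\rho_A\geq0$ be the total ramification of $\widetilde A\to C$, so that
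$\deg N_A=T_A+\rho_A$. For a pair of lines put
$\theta_A=A\cdot(\Theta-\Theta')/d_A\in[-1,1]$, and for a double line put
$\theta_A=0$. Comparing intersection numbers gives
\[
 \frac A{d_A}\equiv-\frac\kappa2+\frac{\tau_A+h}2F
 -\sum\frac{k\theta_A}2(\Theta-\Theta').
\]
For two horizontal components, possibly equal, we obtain
\begin{equation}\label{eq:int}
 \frac{A\cdot A'}{d_Ad_{A'}}=\frac{\tau_A+\tau_{A'}}2+h_{AA'},\qquad
 h_{AA'}=\sum\frac k2(1-\theta_A\theta_{A'})\in[0,h],
\end{equation}
where the sum runs over the special fibers. Since $h_{AA}\leq h/2$,
inequality~\eqref{eq:normal} gives
\begin{equation}\label{eq:adj}
 (d_A-1)T_A\geq\rho_A-\tfrac12d_A^2h.
\end{equation}
In particular, $\tau_A\geq-h$ if $d_A\geq2$.

\subsection{Inequalities for the pole orders}
From now on assume $b\leq1$. Fix a nonzero invariant
$\omega\in H^0(Y,S^m\Omega^1_Y)$, with pole orders $p_A$ as before. Let $J$ be
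the least integer such that $\omega$ is divisible by $dt^{m-J}$ at the generic
point of $W$.

If $A$ is horizontal and $p_A>0$, the leading polar part of $\omega$ along $A$
is divisible both by $du^{2p_A}$ and by $dt^{m-J}$, and these factors are
generically coprime. Moreover, $\omega/dt^{m-J}$ restricts to a nonzero
rational $J$-canonical form on a general fiber $\PP^1$. Therefore
\begin{equation}\label{eq:J}
 p_A\leq J/2\quad(A\text{ horizontal}),\qquad
 \sum_{A\text{ horizontal}}d_Ap_A\geq2J.
\end{equation}

\begin{lemma}\label{lem:vertical}
The tensor $\omega$ has no pole along a vertical component of $B$. Its order
along every component of $\Sigma$ is at least $m-10J$.
\end{lemma}
\begin{proof}
Suppose that a fiber $F=\{t=0\}\subset B$ has pole order $p>0$. Let $l$ be the
degree of $(t^p\omega)|_F$ in the differential of a fiber coordinate. Its
leading coefficient is a nonzero rational section of $K_F^l$. This section is
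regular outside the six nodes of $B$ on $F$, and by Lemma~\ref{lem:res} it has
order at least $(p-l)/3$ at each of them. Thus $-2l\geq2(p-l)$, which is absurd.

Near a double line, put $x_1=1$, $x_0=t\xi$ and $y=t\xi^2$. Then $(\xi,t)$ is a
chart on the minimal resolution of $W$, in which $t=0$ is the exceptional curve
over $(0:1:0)$. The cover $X\to W$ is \'etale over this node, so $\omega$ is
regular along $t=0$. The branch curve is given by
$g=G(t\xi,1,t\xi^2,t)$, a polynomial of degree at most six in $\xi$.
By~\eqref{eq:J},
\[
 \omega=g^{-J}\sum_{j\leq J}P_j(\xi,t)\,d\xi^jdt^{m-j},
\]
where the $P_j$ are holomorphic in $t$ and polynomial in $\xi$. The pole order
along the section $\xi=\infty$ is at most $J$, so $\deg_\xi P_j\leq7J$.

At a general point of the double line, $x_0$ and $y$ are coordinates, $x_0$ is
a local equation of $\Sigma$, and $g$ is a unit. Since $t=x_0^2/y$ and
$\xi=y/x_0$, the orders of $\xi$, $d\xi$ and $dt$ are $-1$, $-2$ and $1$.
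The order of $\omega$ is thus at least $-7J-2J+(m-J)$.
\end{proof}

\begin{lemma}\label{lem:master}
Let $A$ be a horizontal component with $p_A>0$. There is an integer $e_A$ with
$p_A\leq e_A\leq J-p_A$ such that
\begin{equation}\label{eq:master}
 e_AT_A+p_A\rho_A+\frac12\sum_{A'\neq A}(p_A-p_{A'})\,A\cdot A'\leq6Jd_Ah,
\end{equation}
where $A'$ runs over all the other components of $B$. If $b=0$ and $h\leq1$,
the right side can be replaced by $0$.
\end{lemma}
\begin{proof}
Write $p=p_A$. Near $B$, the reduced fibers of $W\to C$ are smooth. There the
pullback of $K_C$, twisted by $\Sigma$, is a subbundle
$\mathcal L\subset\Omega^1_W$ with quotient $\mathcal Q=\OO(\kappa-\Sigma)$.
Take the leading term of $\res_A\omega$ for the induced filtration of the
symmetric power. It is a nonzero rational section of
\[
 (\mathcal Q^i\otimes\mathcal L^{m-2p-i})|_{\widetilde A}\otimes N_A^{-p}
 \qquad\text{for some }0\leq i\leq J-2p,
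\]
and its order at each point is at least that of $\res_A\omega$. With
$e_A=p+i$, the degree of this line bundle is
\begin{equation}\label{eq:degree}
 -e_AT_A-p\rho_A-i\,\Sigma\cdot A
 +(m-2p-i)\bigl((2b-2)d_A+\Sigma\cdot A\bigr).
\end{equation}
By Lemma~\ref{lem:res}, a node where $A$ meets $A'$ contributes at least
$(p-p_{A'})/2$ to the degree. All other points, including those above the nodes
of $A$ itself, contribute at least zero. Note that $\Sigma\cdot A\leq d_Ah/2$.
If $b=0$ and $h\leq1$, the last two terms of~\eqref{eq:degree} are nonpositive,
and the final assertion follows.

In general, consider a branch of $A$ meeting $\Sigma$ with multiplicity
$\mu\geq1$. By Lemma~\ref{lem:vertical}, the residue has order at least
$(m-10J)\mu$ if $B$ is smooth at this point. If $B$ has a second branch there,
with pole order $p'$, then both branches are horizontal, so $p,p'\leq J/2$.
The order of the residue is then at least
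\[
 (m-10J)\mu-p'\geq(m-11J)\mu+\frac{p-p'}2 .
\]
Hence \eqref{eq:degree} is at least
\[
 (m-11J)\,\Sigma\cdot A+\frac12\sum_{A'\neq A}(p-p_{A'})\,A\cdot A'.
\]
Since $b\leq1$, it is also at most $-e_AT_A-p\rho_A+m\,\Sigma\cdot A$. The left
side of~\eqref{eq:master} is therefore at most
$11J\,\Sigma\cdot A\leq6Jd_Ah$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:genus2}}
It suffices to prove that $J=0$ for every nonzero invariant $\omega$. Indeed,
if $J=0$, then $\omega$ has no horizontal poles by~\eqref{eq:J}, so it is the
pullback of a rational form on $C$. Lemma~\ref{lem:vertical} shows that this
form is holomorphic. If $\omega$ is anti-invariant, apply this to $\omega^2$.
As $K_C$ is negative or trivial, either $\omega^2=0$ or $\omega^2$ is a power
of a $1$-form on $C$. In both cases $\omega$ is invariant, hence zero.

So assume $J>0$. We show that $\chi_f\leq Mh$, and that $\chi_f\leq4h$ if
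$b=0$ and $h\leq1$.

\medskip\noindent\emph{Case} (1).
The constants implied by $O(\cdot)$ are absolute, and $\tau^+=\max(\tau,0)$.
List the horizontal components, repeating $A$ exactly $d_A$ times. This gives
six pairs $(p_i,\tau_i)$, $0\leq i\leq5$. By \eqref{eq:B}--\eqref{eq:adj},
\begin{equation}\label{eq:tau}
 \sum_i\tau_i+2s=2\chi_f-4h,\qquad\tau_i+\tau_j\geq-2h\quad(i\neq j).
\end{equation}
Divide~\eqref{eq:master} by $d_A$, and use~\eqref{eq:int} and
Lemma~\ref{lem:vertical}. Whenever $p_i>0$, we get
\begin{equation}\label{eq:sheet}
 e_i\tau_i+\frac14\sum_j(p_i-p_j)(\tau_i+\tau_j)+\frac12p_is\leq O(Jh),
 \qquad p_i\leq e_i\leq J.
\end{equation}

Number the pairs so that $\tau_0$ is the smallest $\tau_i$, and $p_1$ is the
largest of $p_1,\dots,p_5$. Then $\tau_i\geq-h$ for $i\geq1$.
By~\eqref{eq:J} we have $p_1\geq3J/10$, and hence $p_0-p_1\leq J/5$.
Consider~\eqref{eq:sheet} for $i=1$. By~\eqref{eq:tau}, every term of the sum
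with $p_j\leq p_1$ is at least $-O(Jh)$. The only other possible term has
$j=0$, and it contributes at least $-J\tau_1^+/10$, because
$\tau_0\leq\tau_1$. Thus
\[
 \Bigl(\frac3{10}-\frac1{10}\Bigr)J\tau_1^++\frac3{20}Js\leq O(Jh).
\]
So $\tau_1^+$ and $s$ are $O(h)$. By~\eqref{eq:tau}, also $\tau_0\geq-O(h)$.

We may now replace every $\tau_j$ by $\tau_j^+$ in~\eqref{eq:sheet}.
Multiplying by $p_i$ and summing over $i$ gives
\[
 \sum_ip_i^2\tau_i^+
 +\frac14\sum_{i<j}(p_i-p_j)^2(\tau_i^++\tau_j^+)\leq O(J^2h).
\]
The coefficient of $\tau_i^+$ is at least
\[
 p_i^2+\tfrac14(p_1-p_i)^2\geq\tfrac15p_1^2\geq\tfrac9{500}J^2 .
\]
Hence every $\tau_i^+$ is $O(h)$, and~\eqref{eq:tau} gives $\chi_f\leq Mh$.

\medskip\noindent\emph{Case} (2).
Here $\rho_A\geq2d_A-2$. For $d_A\geq2$, inequality~\eqref{eq:adj} shows that
either $T_A\geq0$, or $T_A=-1$ and $d_A\geq5$. For a section, $T_A=A^2$.

Let $D$ be the sum of the sections in $B$ with negative self-intersection.
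By~\eqref{eq:int}, two such sections must both have square $-1$ and must meet
different lines of the unique special fiber. So $D$ has at most two components.
For a horizontal component $A\not\subset D$, formula~\eqref{eq:int} gives
$A\cdot D=T_A$ if $D$ has two components, and $A\cdot D\leq(T_A+d_A)/2$
otherwise.

Among the horizontal components not in $D$, choose $A$ with the largest pole
order $p$. Write $d=d_A$ and $T=T_A$. By~\eqref{eq:J}, $p\geq J/4$. Hence
$e_A\leq3p$, and the pole orders along $D$ are at most $2p$.
Lemma~\ref{lem:master} gives
\begin{equation}\label{eq:small}
 \frac{e_A}pT+2d-2-\frac12A\cdot D
 +\frac1{2p}\sum_{A'\neq A,\ A'\not\subset D}(p-p_{A'})\,A\cdot A'\leq0.
\end{equation}
Every term of the last sum is nonnegative. If $T=-1$, then $d\geq5$, and the
remaining part of the left side is at least $2d-5-(d-1)/4>0$. If $T\geq0$, that
part is at least
\[
 \min\Bigl\{\frac T2+2d-2,\ \frac{3T}4+\frac{7d}4-2\Bigr\},
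\]
which is positive unless $d=1$ and $T=0$. So $A$ is a section with $A^2=0$.
Then $A\cdot D\leq1/2$, that is, $A\cdot D=0$.

Now~\eqref{eq:small} shows that every component $A'$ meeting $A$ has pole order
$p$. Such a component is horizontal by Lemma~\ref{lem:vertical}, and the same
argument shows that it is a section of square zero. There are at most five of
them, and $A\cdot A'\leq h$ for each by~\eqref{eq:int}. Using~\eqref{eq:B}, we
obtain
\[
 \chi_f+h=A\cdot B\leq5h.
\]
This finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume that $M\geq1$. Put $\varepsilon=1/(2M)$ and
$\chi_0=\max\{\chi_1,12M\}$. By Subsection~\ref{sub:class}(c) and (d), $Y$ has
a genus-two fibration over a curve of genus $b=q$. If $q\geq2$, then
$\Omega^1_Y$ is big by Sakai's theorem quoted in the introduction. If $q\leq1$,
then~\eqref{eq:h} gives
\[
 Mh<M(\varepsilon\chi+6)\leq\chi\leq\chi_f .
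\]
Proposition~\ref{prop:genus2}(1) identifies $R(Y)$ with the canonical ring of
$\PP^1$ or of an elliptic curve.\qed

\subsection{Proof of Theorem~\ref{thm:small}}
Suppose that $K_Y^2=2p_g-4$. The double cover in Subsection~\ref{sub:class}(a)
is obtained from $Y$ by contracting $(-2)$-curves, and these are pairwise
disjoint. So its branch curve has at most nodes. It is not a union of fibers,
since $Y$ is of general type. Theorem~\ref{thm:double} applies.

Suppose that $(K_Y^2,p_g,q)=(5,4,0)$, and use Subsection~\ref{sub:class}(b).
A nodal quintic has at most $31$ nodes~\cite{Be80}, whereas
Theorem~\ref{thm:polar} requires $33$. In the other case, $Y$ has a genus-two
fibration with $b=0$, $h=1$ and $\chi_f=6$, and
Proposition~\ref{prop:genus2}(2) applies.\qed

\section{Sharpness and further remarks}\label{sec:further}

\subsection{Proof of Corollary~\ref{cor:noether}}
Since $\varepsilon\chi_0\geq6$, we may assume that
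$K_Y^2<(2+\varepsilon)\chi$. By Theorem~\ref{thm:main}, the two hypotheses then
mean $q\geq1$ and $q\geq2$. Applying~\eqref{eq:h} to the Albanese fibration
gives $K_Y^2\geq2\chi+6(q-1)$.

For sharpness, let $C$ have genus $b\in\{1,2\}$, and let $L$ be a line bundle
of large degree $n$ on $C$. Take the double cover of $C\times\PP^1$ branched
along a smooth member of $|L^2\boxtimes\OO(6)|$. It has ample canonical bundle,
and
\[
 q=b,\qquad\chi=2n+b-1,\qquad K^2=4n+8(b-1)=2\chi+6(b-1).
\]
It has a nonzero $1$-form, and for $b=2$ its cotangent bundle is big.\qed

\subsection{Orbifold Chern slopes}
Let $Z$ be the double plane branched along $2k\geq8$ general lines, and let
$\mathcal Z$ be its natural orbifold. There are $k(2k-1)$ nodes, and
\[
 c_1^2(\mathcal Z)=2(k-3)^2,\qquad c_2(\mathcal Z)=k^2-\tfrac92k+6.
\]
The orbifold Chern slope tends to $2$, while the resolution has no symmetric
differentials by Theorem~\ref{thm:double}. So an orbifold slope in the interval
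$(1,3]$ of~\cite{LX} does not by itself produce a single symmetric differential
on the resolution.

\subsection{What remains open}
Some restriction on the singularities is necessary in Theorem~\ref{thm:main}
and on the Noether line, by the examples of~\cite{BDR}. Our methods do not
decide whether a numerical quintic with Du Val singularities other than nodes
can have big cotangent bundle. The least degree of a nodal surface in $\PP^3$
whose resolution has big cotangent bundle is now at least six, and it is at
most ten by~\cite{BTV}; we do not determine it. We have also not determined the
best value of $\varepsilon$.

\end{document}
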